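\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\title{On the smooth limits of some Fano manifolds of Picard number one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\PP{\mathbb{P}}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\so{\mathfrak{so}}
\def\ra{\rightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\begin{abstract}
Manivel proved that the linear sections of $G(2,n+3)$ of dimension $n$ generically coincide with the zero loci of the twisted quotient bundle on $G(2,n+2)$, and asked whether this holds for all smooth members. It does, but in dimension five these manifolds do not fill their deformation class: a third family arises from the spin representation of $Spin_7$. We classify, in every dimension $n\ge3$, the smooth limits on which the dual tautological bundle remains globally generated, and show that these fivefolds are the only new ones.
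\end{abstract}

\maketitle

\section{Introduction}

By the work of Gushel and Mukai, every prime Fano threefold of genus eight is a linear section of $G(2,6)$ (see \cite{Mu89,BKM}). In dimension four, K\"uchle's list \cite{Ku95} contains two analogues of these threefolds with equal invariants, and Kuznetsov asked whether they are deformation equivalent \cite[Question 1.1]{Kuz15}. Manivel answered in all dimensions. He showed that a generic linear section of $G(2,n+3)$ of codimension $n+2$ is projectively equivalent to the zero locus of a section of the twisted quotient bundle $Q(1)$ on $G(2,n+2)$ \cite[Theorem 3.1]{Ma15}. Having in mind possible pathologies of moduli spaces, he asked whether the two families have exactly the same smooth members.

This is the case, and a closer look at Manivel's projection suffices to see it (Theorem \ref{same}). One would then like the common family to be a whole deformation class, as it is for $n=3$. We show that this fails for $n=5$. If $R$ is the tautological bundle on the orthogonal Grassmannian $OG(2,7)$, the smooth zero loci of $R^*(1)$ of dimension five, which we call {\it spin fivefolds}, deform to linear sections of $G(2,8)$ and are isomorphic to none of them (Theorem \ref{spin}).

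Our main result, Theorem \ref{main}, is a classification. Let $n\ge3$, and let $X$ be the central fiber of a smooth projective family whose other fibers belong to Manivel's families. Suppose that the dual tautological bundle specializes to a globally generated vector bundle on $X$. This is automatic when the degeneration takes place inside a Grassmannian of lines. We prove that {\it either $X$ belongs to both families, or $n=5$ and $X$ is a spin fivefold}. In particular the zero loci of $Q(1)$ are closed under smooth specialization in $G(2,n+2)$ exactly when $n\ne5$. We do not classify the limits for which the hypothesis on the bundle fails, if there are any.

The spin fivefolds come from an excess intersection, in the same way as the Calabi-Yau degenerations of Inoue, Ito and Miura \cite[Proposition 5.1]{IIM}. The classification rests on the hypersurface of $\PP^{n+2}$ swept out by the lines that $X$ parametrizes. For a general linear section this is a classical hypersurface of degree $n+1$, recently studied in \cite{BCV}. It may degenerate to a multiple hypersurface, as in Mori's examples \cite{Mo75} (see also \cite{OS}). We show that only a multiple quadric can occur. We then adapt the $K$-theoretic obstruction to parallelizing real projective spaces, and it leaves only $n+3=8$.

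\section{Three families of Fano manifolds of index one}

We work over $\CC$, with $n\ge3$. Projective bundles parametrize lines, and we often omit pull-backs. Let $V$ have dimension $n+3$, and let $U$ and $Q$ be the tautological and quotient bundles on $G=G(2,V)$. For a subspace $H\subset\wedge^2V^*$ of dimension $n+2$, let $X_H$ be the scheme $G\cap\PP(H^\perp)$. We call it {\it transverse} if it is smooth of dimension $n$. Its canonical bundle is then $O(-1)$.

For $0\ne v\in V$, consider the map $m_v:H\ra v^\perp$, $\theta\mapsto\theta(v,\cdot)$, between spaces of the same dimension, and put
$$N_v=\ker m_v,\qquad V_v=\{u\in V,\ \theta(v,u)=0\ \ \forall\theta\in H\}.$$
The cokernel of $m_v$ is dual to $V_v/\CC v$, so $\dim V_v=\dim N_v+1$. The lines of $\PP(V)$ through $[v]$ that belong to $X_H$ form the projective space $\PP(V_v/\CC v)$. The $m_v$ define a morphism $m:H\otimes O\ra\Omega^1_{\PP(V)}(2)$. Its determinant $\delta_H$ has degree $n+1$, and vanishes exactly on the union of the lines parametrized by $X_H$.

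\subsection{Linear sections and the twisted quotient bundle}

Let $W$ have dimension $n+2$. Each $\omega\in\Hom(\wedge^2W,W)$ defines a section of $Q(1)$ on $G(2,W)$, and all sections arise in this way. Let $Y_\omega$ be its zero scheme. We follow the projection used in \cite{Ma15}, keeping track of scheme structures; related descriptions appear in \cite{IIM}.

Write $V=W\oplus\CC e$. The planes of $V$ not containing $e$ are the graphs of linear forms $\chi$ on planes $\langle a,b\rangle\subset W$, with Pl\"ucker vectors
$$a\wedge b+(\chi(b)a-\chi(a)b)\wedge e.$$
They therefore form the total space of $\Hom(\wedge^2U,U)=U(1)$ over $G(2,W)$. Suppose that $H^\perp=\{x+\omega(x)\wedge e,\ x\in\wedge^2W\}$. Then $X_H$ lies in this total space. Its equations say that the tautological section of $U(1)$ maps to $\omega$ in the sequence
$$0\ra U(1)\ra W\otimes O(1)\ra Q(1)\ra0.$$
Hence the linear isomorphism $H^\perp\ra\wedge^2W$ identifies the schemes $X_H$ and $Y_\omega$, together with their tautological bundles.

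A given $H^\perp$ is such a graph if and only if it meets $V\wedge e$ trivially, that is, $\delta_H(e)\ne0$. If $\dim X_H=n$, its lines cannot cover $\PP^{n+2}$, so a suitable $e$ exists. We have answered the question of \cite{Ma15}:

\begin{theorem}\label{same}
Every scheme $Y_\omega$ is projectively equivalent to some $X_H$. Every $X_H$ with $\delta_H\neq0$, in particular every $X_H$ of dimension $n$, is projectively equivalent to some $Y_\omega$.
\end{theorem}

\subsection{Foci}

Let $X\subset G$ be smooth of dimension $n$ at $[U]$, with tangent space $T\subset\Hom(U,Q)$. In classical terms, $[v]\in\PP(U)$ is a {\it focus} if $a(v)=0$ for some nonzero $a\in T$. Equivalently, the differential of $\PP(U_{|X})\ra\PP(V)$ is not injective at this point.

A form $\theta\in\wedge^2V^*$, seen as a section of $O_G(1)$, vanishes to order at least two at $[U]$ exactly when $\theta(U,\cdot)=0$, that is, $\theta\in\wedge^2Q^*$. Its quadratic part is then $a\mapsto\theta(a(u),a(v))$, where $u,v$ is a basis of $U$.

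\begin{lemma}\label{foci}
If $\PP(U)$ contains no focus, no nonzero $\theta\in\wedge^2Q^*$ vanishes on $X$ to order at least three at $[U]$. If it contains a focus, some $\theta$ of rank two does.
\end{lemma}

\begin{proof}
If there is no focus, Kronecker's normal form for pencils of matrices gives bases $a_1,\dots,a_n$ of $T$ and $e_1,\dots,e_{n+1}$ of $Q$ with $a_i(u)=e_i$ and $a_i(v)=e_{i+1}$. The quadratic part vanishes on $T$ exactly when $\theta(e_i,e_{j+1})=\theta(e_{i+1},e_j)$ for all $i,j\le n$. Then $\theta(e_i,e_j)$ depends only on $i+j$, so $\theta$ is symmetric, hence zero.

If $[v]$ is a focus, $T(v)$ has codimension at least two in $Q$. Take for $\theta$ the wedge product of two independent linear forms that vanish on it.
\end{proof}

\begin{proposition}\label{jets}
On a transverse $X_H$, no nonzero anticanonical section vanishes to order at least three at a general point.
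\end{proposition}

\begin{proof}
A focus gives a tangent vector of rank one. The corresponding tangent line lies in $G$ and in $\PP(H^\perp)$, hence in $X_H$. A Fano manifold is not covered by rational curves of anticanonical degree one, so there is no focus over a general point $[U]$.

Every anticanonical section comes from some $\theta\in\wedge^2V^*$, and the differentials of the elements of $H$ span the conormal space. So if the section vanishes to order at least two at $[U]$, we can choose $\theta$ in $\wedge^2Q^*$ and apply Lemma \ref{foci}.
\end{proof}

\subsection{Spin fivefolds}

Let $n=5$. A nondegenerate quadratic form $q$ on $V$ identifies two-forms with skew endomorphisms, by $\theta(u,v)=q(\theta u,v)$. We call a seven-dimensional space $J\subset\wedge^2V^*$ a {\it Clifford system} if, for some such $q$ and some nondegenerate quadratic form $\lambda$ on $J$,
$$q(\theta v)=\lambda(\theta)q(v)\qquad\forall\theta\in J,\ v\in V.$$
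Equivalently $\theta^2=-\lambda(\theta)$. Thus $V$ is the spin representation of $Spin(J)=Spin_7$, and Clifford systems form a single $GL(V)$-orbit. Recall that $\wedge^2V^*=J\oplus\so_7$, and that nonzero elements of $J$ have rank four or eight. Moreover $[v]\mapsto N_v$ identifies the quadric $\mathbb{Q}^6=\{q=0\}$ with the variety of isotropic three-dimensional subspaces of $J$.

The following embedding is a form of triality (see for instance \cite{FM}). We need its scheme structure.

\begin{proposition}
The scheme $X_J$ is smooth and isomorphic to $OG(2,J)=OG(2,7)$ with its Pl\"ucker polarization. The tautological bundle $R\subset J\otimes O$ has fiber $\{\theta\in J,\ \theta U=0\}$ at $[U]$.
\end{proposition}

\begin{proof}
If $q(v)\ne0$ then $N_v=0$, while the lines of $X_J$ through a point of $\mathbb{Q}^6$ form a plane. So $X_J$ is irreducible of dimension seven. It contains the closed orbit $OG(2,J)$ of $\PP(J^\perp)=\PP(\so_7)$, which also has dimension seven, so the two sets agree.

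At $U=\langle u,v\rangle$, the Zariski tangent space has dimension $5+\dim(N_u\cap N_v)$, and $N_u\ne N_v$. Hence $X_J$ is smooth and $N_u\cap N_v$ is an isotropic plane. The resulting map from $OG(2,J)$ to itself is equivariant, so it is the identity.
\end{proof}

The bundle $R^*(1)$ is ample and globally generated. By the Borel-Weil theorem, its sections form an irreducible module of dimension $105$. A {\it spin fivefold} is a smooth five-dimensional zero locus of such a section. Each $s\in\Hom(J,\so_7)=J^*\otimes H^0(O_{X_J}(1))$ induces a section $\bar s$ of $R^*(1)$, and $s\mapsto\bar s$ is surjective by irreducibility.

Let $H_t\subset J\oplus\so_7$ be the graph of $t^\nu s+O(t^{\nu+1})$, where $\nu\ge1$ and $t$ lies in a small disc. Since $X_J$ is smooth of codimension five, near each of its points there is a frame $\theta_1,\dots,\theta_7$ of $J\otimes O_G$ with the following property. The images $z_1,\dots,z_5$ of $\theta_1,\dots,\theta_5$ in $O_G(1)$ are part of a system of coordinates, and the images of $\theta_6,\theta_7$ vanish identically. Then $\theta_6,\theta_7$ restrict to a frame of $R$. For $t\ne0$, after dividing the last two by $t^\nu$, the equations of $X_{H_t}$ become
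\begin{equation}\label{local}
z_i+O(t)=0\quad(i\le5),\qquad s(\theta_j)+O(t)=0\quad(j=6,7).
\end{equation}
At $t=0$ they define the zero scheme of $\bar s$.

\begin{theorem}\label{spin}
Every spin fivefold is a flat limit in $G(2,8)$ of transverse linear sections. It is a Fano manifold of Picard number one, index one and degree $132$, which is isomorphic to no member of Manivel's two families.
\end{theorem}

\begin{proof}
Let $X$ be the zero locus of $\bar s$, and let $H_t$ be the graph of $ts$. The equations \eqref{local} show that $X$ and the $X_{H_t}$, for small $t\neq0$, form a smooth family. This gives the first assertion and the invariants.

Consider the map of sixfolds $\PP(U_{|X})\ra\mathbb{Q}^6$. Its Jacobian is a section of a line bundle of degree $6-2=4$ on the fibers over $X$, so every fiber contains a focus. By Lemma \ref{foci}, at each point of $X$ some $\theta$ of rank two vanishes to order at least three. Since $\theta\notin J$ and $X_J$ spans $\PP(J^\perp)$, this section is nonzero on $X_J$. It remains nonzero on $X$, because the Koszul sequence
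$$0\ra O_{X_J}(-2)\ra R\ra I_X(1)\ra0$$
gives $H^0(I_X(1))=0$. Proposition \ref{jets} and Theorem \ref{same} finish the proof.
\end{proof}

The next statement will allow us to recognize spin fivefolds.

\begin{lemma}\label{orbit}
The kernel of $s\mapsto\bar s$ is the tangent space at $J$ to its $GL(V)$-orbit in the Grassmannian $G(7,\wedge^2V^*)$.
\end{lemma}

\begin{proof}
Along a curve $H_t=g_tJ$ with $g_0=1$, every point of $X_J$ is a limit of points of $X_{H_t}$. By \eqref{local}, the tangent vector to the curve lies in the kernel, which has dimension $147-105=42$.

An element of the stabilizer of $J$ preserves $\mathbb{Q}^6$. It therefore acts on $(J,\lambda)$ by conjugation, as an isometry, and only scalars act trivially. So the stabilizer has dimension at most $22$, and the orbit has dimension at least $42$.
\end{proof}

\noindent{\it Remark}. The construction involves $104-21=83$ parameters, against $84$ for linear sections. Note also that Theorem \ref{same} applies to $X_J$. Take for $V$ the octonions, for $J$ the left multiplications by imaginary octonions, and $e=1$. Then $\omega$ is the cross product, so $OG(2,7)$ is the variety of two-dimensional subalgebras for this bracket. In particular spin fivefolds embed in $G(2,7)$, as limits of zero loci of $Q(1)$.

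\section{And their limits}

Let $\mathcal X\ra\Delta$ be a smooth projective family over a disc, which we shrink when needed, and let $\mathcal E$ be a rank two vector bundle on $\mathcal X$. We suppose that for $t\ne0$, the pair $(X_t,E_t)$ is isomorphic to a transverse linear section with the bundle $U^*$. We also suppose that $E=E_0$ is globally generated on $X=X_0$.

\subsection{The hypersurface swept out by the lines}

By the theorems of Lefschetz and Ehresmann, the integral cohomology of $X$ in degrees less than $n$ is generated by $h=c_1(E)$ and $c_2(E)$. So $\Pic X=\ZZ h$, the class $h$ is ample, and $K_X=-h$.

Write $U=E^*$, and let $\pi:P=\PP(U)\ra X$, with tautological subbundle $L=O(-\xi)$. Then $K_P=-2\xi$. The numbers $\mu_i=\xi^{n+1-i}h^i$ are constant in the family, and are degrees of special Schubert varieties in $G$:
\begin{equation}\label{mu}
\mu_i=\binom{n+i+2}{i+1}-\binom{n+i+2}{i},\qquad0\le i\le n.
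\end{equation}
In particular $\mu_0=n+1$ and $\mu_1=n(n+3)/2$. Since $2\mu_1=(n+2)\mu_0-2$, their greatest common divisor divides two.

The class $\xi$ is nef and big. By Kawamata-Viehweg vanishing, $O_P(a\xi)$ has no intermediate cohomology for any $a$, and no higher cohomology for $a\ge0$. By Bott's theorem, $S^aU^*(-j)$ is acyclic on $G$ for $0\le a\le n$ and $1\le j\le n+2$. Using the Koszul complex on a nearby fiber, we get
\begin{equation}\label{sections}
h^0(P,a\xi)=\binom{n+2+a}{a},\qquad0\le a\le n.
\end{equation}
The direct image of $\mathcal E$ can thus be identified with $V^*\otimes O_\Delta$. We obtain a morphism $\mathcal X\ra G$, which identifies $X_t$ with some $X_{H_t}$ for $t\ne0$, and restricts to a finite morphism $f:X\ra G$. The $H_t$ extend to a subbundle of $\wedge^2V^*\otimes O_\Delta$. We put $H=H_0$, so that $f(X)\subset X_H$.

The morphism $p:P\ra\PP(V)$ is generically finite, say of degree $d$, onto a nondegenerate hypersurface $Z$. Its degree $k\ge2$ satisfies $kd=n+1$.

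\begin{proposition}\label{small}
The morphism $p$ contracts no divisor, and $Z$ is normal.
\end{proposition}

\begin{proof}
A contracted prime divisor has class $a\xi-bh$ with $a\mu_0=b\mu_1$ and $a>0$. Therefore $a\ge\mu_1/2>n$. The divisor meets a general fiber of $\pi$ in $a$ points, all of which are foci. But the foci are zeros of a nonzero maximal minor of an $n\times(n+1)$ matrix of linear forms, so there are at most $n$ of them.

The preimage $C$ of a general plane $\Pi$ is a smooth irreducible curve, cut out by $n$ members of $|\xi|$. By \eqref{sections} and the Koszul complex, $h^0(C,(k-1)\xi)=\binom{k+1}{2}$. Since $C$ dominates the normalization of $Z\cap\Pi$, Riemann-Roch shows that the genus $g$ of the latter satisfies
$$k(k-1)+1-g\le\binom{k+1}{2}.$$
Thus $g\ge\binom{k-1}{2}$, and $Z\cap\Pi$ is smooth.
\end{proof}

There is consequently a smooth open set $Z^0\subset Z$ over which $p$ is finite and flat, such that both $Z^0$ and $P^0=p^{-1}(Z^0)$ have complements of codimension at least two. A general fiber of $\pi$ lies in $P^0$.

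Let $F$ be the kernel of $H\otimes O_X\ra\Hom(U,V^*)$. Its general fiber is
$$F_U=\{\theta\in H,\ \theta(U,\cdot)=0\}.$$

\begin{proposition}\label{one}
If $F=0$, then $f$ is an isomorphism onto $X_H$, which is transverse. This happens whenever a general point of $Z$ lies on only one of the lines parametrized by $f(X)$.
\end{proposition}

\begin{proof}
If $F=0$, the family of the $X_{H_t}$ is smooth over $\Delta$ at a general point of $f(X)$. The map from $\mathcal X$ to this family is finite, and is an isomorphism for $t\ne0$. It is therefore an isomorphism over a neighborhood of that point. So $f$ is birational onto a generically reduced component of $X_H$, of degree $h^n=\deg G$.

By the refined B\'ezout theorem \cite[\S12.3]{Fu}, the degrees of the components of $X_H$ add up to at most $\deg G$. Hence there is no other component, and $X_H$ is a reduced complete intersection in $G$. The inclusion $O_{X_H}\subset f_*O_X$ is an equality, since the Hilbert polynomials agree.

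Under the last hypothesis, $\PP(U_{|f(X)})\ra Z$ is birational. It is finite over $Z^0$, hence an isomorphism there. So a general line has no focus, and Lemma \ref{foci} gives $F=0$.
\end{proof}

\subsection{Why the dimension is five}

Until the statement of Theorem \ref{main}, we suppose that a general point of $Z$ lies on at least two of the lines.

\begin{proposition}\label{quadric}
The hypersurface $Z$ is a quadric, and $4$ divides $n+3$.
\end{proposition}

\begin{proof}
The endomorphism $\Phi=p^*p_*$ of $\Pic P^0=\ZZ\xi\oplus\ZZ h$ satisfies $\Phi(\xi)=d\xi$ and $\Phi^2=d\Phi$. If $\Phi(h)=a\xi+bh$, these relations give $ab=0$.

Let $\ell\subset Z^0$ be the image of a general fiber of $\pi$. Then $a=p_*h\cdot\ell=h\cdot p^*\ell$. Infinitely many other lines of $f(X)$ meet $\ell$, so $p^{-1}(\ell)$ has a component that $\pi$ does not contract. Hence $a>0$ and $b=0$.

Intersecting with $\xi^n$, we get $a\mu_0=d\mu_1$, that is, $ak=\mu_1$. So $k$ divides both $\mu_0$ and $\mu_1$. This forces $k=2$, and both $n+1$ and $n(n+3)/2$ are even.
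\end{proof}

Let $q$ be an equation of $Z$, and $\rho$ its rank. Note that $d=(n+1)/2$ is odd.

\begin{proposition}\label{five}
We have $n=5$ and $\rho\ge7$.
\end{proposition}

\begin{proof}
Put $j=\lfloor(\rho-1)/2\rfloor$. We first show that $2^j$ divides $n+3$. For $t\ne0$, the variety $P_t$ is cut out by $n+2$ sections of $O(h)$ in the flag variety, a $\PP^{n+1}$-bundle over $\PP(V)$. Pushing forward the Koszul complex gives
$$[Rp_*O(h)]=[\Omega^1(2)]-(n+2)[O]=(n+3)[O(1)]-[O(2)]-(n+2)[O]$$
in $K(\PP(V))$. Classes in this group are determined by Hilbert polynomials, so the formula also holds for $t=0$. The right hand side therefore vanishes on $\PP(V)\setminus Z$.

Choose a subspace of dimension $\rho$ on which $q$ is a sum of $\rho$ squares. Its real points give a copy of $\mathbb{RP}^{\rho-1}$ in $\PP(V)\setminus Z$. There $O(1)$ restricts to the complexified Hopf bundle $\eta$, whose square is trivial. Hence $(n+3)(\eta-1)=0$ in topological $K$-theory. But $\eta-1$ has order $2^j$ \cite[Theorem 7.3]{Ad}, and the claim follows.

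By \eqref{mu}, the number $\mu_i$ is congruent modulo two to the coefficient of $z^{i+1}$ in $(1-z)^{-(n+3)}$. Now $n+3$ is divisible by $2^{\max(2,j)}$, which is greater than $j+1$. So $\mu_0,\dots,\mu_j$ are all even.

Suppose that $2j<n$. Since $c_2(E)=h\xi-\xi^2$, the group $H^{2j}(P,\ZZ)$ is spanned by the monomials $\xi^{j-i}h^i$. Every cycle of codimension $j$ then has even degree with respect to $\xi$. However, a general point of $Z$ lies on a linear space of codimension $j$ in $Z$. The components of its preimage that dominate it form a cycle of codimension $j$ and odd degree $d$. This is a contradiction.

Since $n$ is odd, we conclude that $j\ge(n+1)/2$, so $2^{(n+1)/2}\le n+3$. Together with $4\mid n+3$ and $n\ge3$, this gives $n=5$ and $j=3$.
\end{proof}

\subsection{Recovering the spin representation}

We now have $d=3$ and $(\mu_0,\mu_1,\mu_2)=(6,20,48)$. As $d$ is prime, $f$ is birational onto its image, and a general $[v]\in Z$ lies on three distinct lines $\PP(U_1),\PP(U_2),\PP(U_3)$. This cannot happen for a linear section, so $F\ne0$ by Proposition \ref{one}. Since $\rho\ge7$, we have $\Pic Z^0=\ZZ\xi$, with
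$$K_Z=-6\xi,\qquad p_*\xi=3\xi,\qquad p_*h=10\xi.$$

Let $N\subset H\otimes O_Z$ be the kernel of $m_{|Z}$, with general fiber $N_v$. Both $F$ and $N$ are saturated in trivial bundles, hence reflexive. We freely remove from $Z^0$ further subsets of codimension two. Observe that
\begin{equation}\label{neg}
\text{every nonzero subsheaf of $F$ or $N$ has negative degree.}
\end{equation}
Otherwise its saturation would be a constant subbundle of $H\otimes O$. Some nonzero $\theta\in H$ would then kill every $v$ in the cone over $Z$, which spans $V$.

Let $[v]\in Z$ be general, and let $\theta$ be a local section of $N$. Differentiate the identity $\theta(v,\cdot)=0$ in a direction $v'$ tangent to $Z$, and evaluate on $u\in V_v$. Since the derivative of $\theta$ lies in $H$, we get $\theta(v',u)=0$. Hence there is a bilinear form $b_v$ on $N_v\times V_v/\CC v$ such that
\begin{equation}\label{bv}
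\theta(u,\cdot)=b_v(\theta,u)\,q(v,\cdot).
\end{equation}
Letting $u$ vary in the $U_i$, we obtain on $P^0$ a morphism
$$\beta:p^*N\ra\Hom(U/L,L)=O(h-2\xi)$$
with kernel $\pi^*F$. Here $\Hom(U/L,L)$ is a subbundle of $\Hom(U,V^*)$ by means of $q$.

\begin{lemma}\label{chern}
We have $c_1(F)=-h$ and $c_1(N)=-2\xi$, and $\beta$ is surjective in codimension one.
\end{lemma}

\begin{proof}
Write $c_1(F)=-bh$ and $c_1(N)=-a\xi$. By \eqref{neg}, $b>0$. So $\pi^*F\ne p^*N$ and $\beta\ne0$. The divisor of zeros of $\beta$ has class $(1-b)h+(a-2)\xi$.

Over a dense open subset of $X$, the image of $H\otimes O$ in $\Hom(U,V^*)$ is a subbundle. Its pull-back contains $\Hom(U/L,L)$ generically, hence at every point of $P^0$ above this open set. So $\beta$ is surjective along a general fiber of $\pi$, and $a=2$. Then $(1-b)h$ is effective, and $b=1$.
\end{proof}

Let $N'$ be the kernel of the adjoint morphism $N\ra p_*O(h-2\xi)$ on $Z^0$. Its general fiber is $F_{U_1}\cap F_{U_2}\cap F_{U_3}$. We want to show that $N'=0$. The only alternative involves the group $G_2$.

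\begin{lemma}\label{gtwo}
Suppose that $N'\ne0$. Then $q$ has a kernel $\CC w$, and there is a three-form $\gamma$ on $\bar V=V/\CC w$, in the open $GL_7$-orbit, such that $\gamma(U,U,\cdot)=0$ on $X$. The locus $\Xi\subset X$ where $w\in U$ has codimension at least two, and $U_1,U_2,U_3$ have distinct images in $\bar V$.
\end{lemma}

\begin{proof}
Write $c_1(N')=-j\xi$, with $j\ge1$. The sheaf $I=N/N'$ has $c_1(I)=(j-2)\xi$. Its rank is not one, since $p^*N'$ and $\pi^*F$ have different first Chern classes. Its rank is not three either, since it embeds in $p_*O(h-2\xi)$, whose first Chern class is
$$p_*(h-2\xi)-\tfrac12p_*(K_P-p^*K_Z)=4\xi-6\xi=-2\xi.$$
So $I$ has rank two.

The morphism $\beta$ defines a map $\psi:P^0\ra\PP(I^*)$ over $Z^0$, and the relative hyperplane class $\zeta$ pulls back to $h-2\xi$. The three $F_{U_i}$ are not all equal, so $\psi$ is birational onto its image, and they are pairwise distinct. The image is a divisor of class $3\zeta+a\xi$. Multiplying by $\zeta$ and pushing forward to $Z^0$ gives $3(j-2)+a=4$. By adjunction, its canonical class is $\zeta+(2-2j)\xi$. The conductor of the normalization $\psi$ thus has class $h+(2-2j)\xi$. It is effective, so it has nonnegative degree on a general fiber of $\pi$. Hence $j=1$.

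It follows that $\pi^*F/p^*N'=O(\xi-h)$. This gives a generically surjective morphism $F\ra\pi_*O(\xi-h)=U$. As $c_1(F)=c_1(U)$, it is injective by \eqref{neg}, and then an isomorphism by reflexivity. Since $H^0(U^*)=V^*$, its inverse $U\ra H\otimes O$ comes from a linear map $V\ra H$, which we write $v\mapsto\gamma(v,\cdot,\cdot)$. By construction $\gamma(U,U,\cdot)=0$. So $\gamma(v,v,\cdot)=q(v)l$ for some fixed $l\in V^*$. Evaluating on $v$ gives $l=0$, and $\gamma$ is alternating.

Because $\dim H=7$, the kernel of $\gamma$ is nonzero. Since $F_{U_1}\ne F_{U_2}$, equation \eqref{bv} provides $u_1\in U_1$ and $u_2\in U_2$ such that $\gamma(u_1,u_2,\cdot)$ is a nonzero multiple of $q(v,\cdot)$. This holds for general $[v]\in Z$, so $\ker\gamma\subset\ker q$. Both kernels are therefore equal to a line $\CC w$, and $H\simeq\bar V$. Under this isomorphism $F_{U_i}$ is the image of $U_i$. Moreover $\Xi$ is the locus where the saturated subsheaf $F\subset H\otimes O$ is not a subbundle, so it has codimension at least two.

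Finally, $N_v$ is now the kernel of $\iota_v\gamma$ in $\bar V$. The quadratic form $\iota_v\gamma\wedge\iota_v\gamma\wedge\gamma$ vanishes exactly when $(\iota_v\gamma)^3=0$, that is, when $\dim N_v\ge3$. As $N$ has rank three, this form is a multiple of $q$. If it were zero, $m$ would have constant rank near a general point of $Z$. The differentiation leading to \eqref{bv} could then be made in any direction, giving $\beta=0$. So the form is nondegenerate on $\bar V$, and this characterizes the open orbit.
\end{proof}

\begin{proposition}\label{zero}
We have $N'=0$.
\end{proposition}

\begin{proof}
Suppose not, and keep the notation of Lemma \ref{gtwo}. The planes $\bar U\subset\bar V$ with $\gamma(\bar U,\bar U,\cdot)=0$ form the adjoint variety $A$ of $G_2$ (see \cite{Mu89}). It is a fivefold with
$$\Pic A=\ZZ h,\qquad K_A=-3h,\qquad h^5=18,\qquad3c_2(\bar U)=h^2.$$
The flag variety $\PP(\bar U)$ of $G_2$ is a $\PP^1$-bundle over the quadric $\{q=0\}\subset\PP(\bar V)$, with fibers of degree one for $h$.

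Let $\tilde U\simeq\bar U\oplus O$ be the preimage of $\bar U$ in $V\otimes O_A$, and let $M=\PP(\tilde U)$. This is a $\PP^1$-bundle over $Z$ away from $[w]$. The Segre classes of $\bar U$ give, on $M$,
$$\xi^6h=2,\qquad\xi^5h^2=6,\qquad\xi^4h^3=12.$$
The projection $\phi:X\setminus\Xi\ra A$ lifts to a rational map from $P$ to $M$. By Lemma \ref{gtwo}, it is birational onto a prime divisor $D$, of class $3h+c\xi$ for some $c$. The preimage in $P$ of a general plane avoids $\pi^{-1}(\Xi)$. Hence $20=\mu_1=D\xi^5h=18+2c$, and $c=1$.

So $D$ is defined by a morphism $\tau:\tilde U\ra O_A(3h)$, surjective in codimension one. At a general point of $X$ we have $U=\phi^*\ker\tau$. Since $f$ is birational onto its image, $\phi$ is birational, and $\phi^{-1}$ pulls $h$ back to $4h$. The Jacobian divisor of $\phi^{-1}$ therefore has class $-3h+4h=h$. Thus $\phi^{-1}$ contracts a single prime divisor $\Gamma$, of class $h$, and its discrepancy over $X$ is one. Such a divisor is obtained by blowing up the generic point of a subvariety $\Xi_0\subset X$ of codimension two.

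The cubic $\tau(w)$ is nonzero, and each component of its divisor is mapped into $\Xi$, hence contracted. So this divisor is $3\Gamma$, and $\Xi_0\subset\Xi$. As $\tau(w)$ is the determinant of $\ker\tau\ra\bar U$, the sections of $O_X(h)$ that define $\phi$ all vanish to order at least three along $\Xi_0$.

Let $\Sigma\subset P$ be the preimage of a general $\PP^3$. This smooth surface meets $\pi^{-1}(\Xi)$ in a finite set. It does meet $\pi^{-1}(\Xi_0)$, whose image in $\PP^7$ is a cone of dimension four. Two general sections among those defining $\phi$ have $D\xi^4h^2=42$ common zeros on $\Sigma\setminus\pi^{-1}(\Xi)$, and intersection multiplicity at least $9$ at a point over $\Xi_0$. But their total intersection number is $\mu_2=48<51$.
\end{proof}

\begin{proposition}
The space $H$ is a Clifford system, and $f$ is an isomorphism onto a spin fivefold in $X_H$.
\end{proposition}

\begin{proof}
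Let $[v]\in Z$ be general. By \eqref{bv}, the derivative of $m$ in a direction transverse to $Z$ induces, up to a nonzero scalar, the map
$$b_v:\ker m_v=N_v\ra(V_v/\CC v)^*=\mathrm{coker}\,m_v.$$
It is injective by Proposition \ref{zero}, hence bijective. So $\delta_H$ is nonzero, and vanishes along $Z$ to order exactly $\dim N_v$. Its zero set is the limit of the hypersurfaces $p(P_t)$, namely $Z$. Therefore $\delta_H=q^3$ up to a scalar, and $\dim N_v=3$. Since $N'=0$, the three lines $U_i/\CC v$ span $V_v/\CC v$.

All the lines of $X_H$ lie in $Z$, so the four-dimensional space $V_v$ is isotropic. If $q$ had a kernel $\CC w$, then $V_v$ would contain $w$ for general $[v]\in Z$. Every line through $[w]$ would belong to $X_H$, contradicting $\delta_H\ne0$. So $q$ is nondegenerate, and we view $H$ as a space of skew endomorphisms. For general $[v]\in Z$, the space $Hv=V_v^\perp=V_v$ is isotropic. Hence $q(\theta v)=\lambda(\theta)q(v)$ identically, for some quadratic form $\lambda$ on $H$. When $q(v)\ne0$, the map $m_v$ is an isomorphism onto $v^\perp$, so $\lambda$ is nondegenerate. Thus $H=J$ is a Clifford system.

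Fix a linear complement in $\Hom(J,\so_7)$ to the tangent space of the orbit of $J$. After acting by a family $g_t\in GL(V)$ with $g_0=1$, we may suppose that $H_t$ is the graph of an element of this complement. Its leading term is $t^\nu s$, with $\bar s\ne0$ by Lemma \ref{orbit}. By \eqref{local}, the section $\bar s$ vanishes on $f(X)$, a fivefold of degree $132$.

Suppose that $\bar s$ vanishes on a divisor of $X_J$. Since $R^*(-1)=R$ has no sections, $\bar s=ls'$, where $l$ is a linear form and $s'\in H^0(R^*)$ has no divisorial zeros. The zero locus of $s'$ has degree $c_2(R^*)h^5<c_2(R^*(1))h^5=132$, so $l$ vanishes on $f(X)$. But $f(X)$ contains three points spanning the general plane $\PP(V_v/\CC v)$, and these planes cover $X_J$. So $l=0$, a contradiction.

The zero scheme of $\bar s$ is therefore Cohen-Macaulay of dimension five. By the Koszul complex it has the Hilbert polynomial of a spin fivefold, which is that of $X$ by Theorem \ref{spin}. Comparing degrees, we see that it is reduced and equal to $f(X)$. Comparing Hilbert polynomials, we see that $f$ is an isomorphism onto it.
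\end{proof}

Together with Proposition \ref{one} and Theorems \ref{same} and \ref{spin}, this establishes the classification.

\begin{theorem}\label{main}
Let $n\ge3$. Let $(X,E)$ be the central fiber of a smooth projective family with a rank two vector bundle, whose other fibers are transverse linear sections of $G(2,n+3)$ of codimension $n+2$, with the bundle $U^*$. Suppose that $E$ is globally generated. Then $E$ embeds $X$ in $G(2,H^0(E)^*)\simeq G(2,n+3)$, and one of the following holds:
\begin{enumerate}
\item $X$ is a transverse linear section, and is projectively equivalent to the zero locus of a section of $Q(1)$ on $G(2,n+2)$;
\item $n=5$ and $X$ is a spin fivefold.
\end{enumerate}
All these manifolds occur, and none of the second kind is isomorphic to one of the first.
\end{theorem}

\begin{corollary}
For $n\ge3$, each of the following statements holds if and only if $n\ne5$.
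\begin{enumerate}
\item Every smooth flat limit in $G(2,W)$ of smooth $n$-dimensional zero loci of $Q(1)$ is again such a zero locus.
\item Every smooth flat limit in $G(2,V)$ of transverse linear sections is either a transverse linear section, or a zero locus of $Q(1)$ in $G(2,W)$ for some hyperplane $W\subset V$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $n\ne5$. By Theorems \ref{same} and \ref{main}, such a limit is a transverse linear section of $G(2,H^0(E)^*)$. Its given embedding is defined by a subspace of $H^0(E)$ that generates $E$. It is therefore the projection from a linear space disjoint from the hypersurface $Z$. This space is empty or a point, and in the second case the proof of Theorem \ref{same} shows that the image is some $Y_\omega$.

For $n=5$, the families of Theorem \ref{spin}, and their projections from a point outside $\mathbb{Q}^6$, contradict both statements.
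\end{proof}

\noindent{\it Question}. Does the dual tautological bundle always have a globally generated, locally free limit on a smooth Fano specialization? This is true for $n=3$, and we do not know the answer for any $n\ge4$. If it is positive, Theorem \ref{main} lists all the smooth Fano limits of Manivel's families.

\end{document}
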